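\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}

\title{A short proof of the density of periodic boundary points\\ for Fatou components of transcendental maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jov\'e showed that periodic points are dense in the boundary of a simply connected attracting basin, parabolic basin or recurrent doubly parabolic Baker domain of a meromorphic map, provided that the postsingular set avoids both a disk centred on the boundary and a crosscut neighbourhood. We give a short proof of this theorem and of its general version for maps in class $\K$. All estimates on inverse branches of the associated inner function are replaced by a pigeonhole argument, based on the fact that at most two points are accessible from each of three disjoint domains. The hypothesis on the crosscut neighbourhood turns out to be unnecessary.
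\end{abstract}

\section{Introduction}

Repelling periodic points are dense in the Julia set of every rational or transcendental meromorphic map. This says little about a given closed invariant subset of the Julia set, which periodic points might approach only from outside. The subsets that concern us here are the boundaries of periodic Fatou components.

Let $f\colon\C\to\Chat$ be meromorphic, and neither constant nor M\"obius. Its \emph{Fatou set} $\mathcal F(f)$ is the largest open set on which the iterates are defined and form a normal family, and its \emph{Julia set} is $\mathcal J(f)=\Chat\smallsetminus\mathcal F(f)$. A periodic component of $\mathcal F(f)$ is an attracting basin, a parabolic basin, a rotation domain or a Baker domain; see \cite{Ber93}.

\begin{question*}
For which periodic Fatou components $U$ is $\partial U$ the closure of the periodic points it contains?
\end{question*}

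Przytycki and Zdunik \cite{PZ94} proved that all attracting and parabolic basins of rational maps have this property. For transcendental maps the known answers depend on the \emph{postsingular set} $P(f)$, the closure of the union of the forward orbits of the singular values. After work of Jov\'e and Fagella on entire maps \cite{JF23}, the following was obtained.

\begin{thm*}{\bf (Jov\'e, {\normalfont\cite[Thm.~A]{Jov24a}})}
A simply connected periodic Fatou component $U$ of a meromorphic map $f$ has a dense set of periodic points in its boundary whenever
\begin{enumerate}[label={\em(\roman*)}]
\item $U$ is an attracting basin, a parabolic basin, or a doubly parabolic Baker domain whose boundary map is recurrent;
\item some disk centred at a point of $\partial U$ is disjoint from $P(f)$;
\item some crosscut neighbourhood in $U$ is disjoint from $P(f)$.
\end{enumerate}
\end{thm*}

Here the \emph{boundary map} of a component of period $p$ is $f^p|_{\partial U}$, and recurrence refers to harmonic measure. Our aim is a short proof of this result. The proof has no use for (iii), so it gives a little more.

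\begin{thmA}{\bf (Density of periodic boundary points)}
Let $U$ be a simply connected periodic Fatou component of a meromorphic map $f\colon\C\to\Chat$, satisfying {\em(i)} and {\em(ii)}. Then repelling periodic points accessible from $U$ are dense in $\partial U$.
\end{thmA}

Jov\'e also proves a general version \cite[Thm.~6.1]{Jov24a} for the class $\K$ of maps with countably many singularities (Sect.~\ref{sub-K}). It restricts only those inverse branches which meet $U$, in the following sense.

\begin{defi*}{\bf (Admissible disk)}
A disk $\Delta$ is \emph{admissible} for $(f,U)$ if, for all $n\geq0$, every component of $f^{-n}(\Delta)$ that meets $U$ is mapped by $f^n$ conformally onto $\Delta$.
\end{defi*}

We recover that version as well, again without its crosscut hypothesis.

\begin{thmB}{\bf (Maps in class $\K$)}
Let $U$ be a simply connected invariant Fatou component of $f\in\K$. Suppose that the radial extension of the associated inner function is recurrent, and that some admissible disk meets $\partial U$. Then repelling periodic points accessible from $U$ are dense in $\partial U$.
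\end{thmB}

Let us compare the argument with earlier ones. As in Katok's closing argument \cite{Kat80}, recurrence provides a disk $D$ meeting $\partial U$ and a branch $F$ of $f^{-n}$ which contracts $D$ into itself. The difficulty, pointed out in \cite{PZ94}, is that the fixed point of $F$ need not lie on $\partial U$. Indeed, $U\cap D$ may have infinitely many components, and $F$ may send some of them into other Fatou components.

In \cite[Sect.~1]{PZ94} and \cite{Jov24a} this is overcome in the unit disk. One shows that inverse branches of the associated inner function send radial segments into Stolz angles of a fixed opening, and then restricts to a large subset of the circle on which these bounds, and the angular convergence of the Riemann map, are uniform. In infinite degree this calls for a study of the singular values of inner functions, which is where (iii) enters. In addition, \cite{Jov24a} builds an auxiliary hyperbolic metric to obtain contraction. The later approach through Pesin theory \cite{Jov24b} replaces (ii) by other assumptions, but keeps (iii).

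We stay in the dynamical plane. It is enough to have $F(V)\subset V$ for one component $V$ of $U\cap D$, and such a component can be found by counting. Almost every point of $\partial U\cap D$ is accessible from just one or two components of $U\cap D$. Hence there is a set of positive harmonic measure on which these components are always the same. An orbit that returns to this set infinitely often, carrying with it a curve in $U$, must return infinitely often through one component $V$. Koebe's theorem supplies the contraction. In particular we neither use nor reprove the distortion theorem for inner functions \cite[Thm.~B]{Jov24a}.

The counting step is the new ingredient, and the rest is borrowed. The idea of following a boundary point together with a curve landing at it is from \cite{PZ94}, as is the invariant curve that makes the periodic point accessible. Working from one admissible disk and the ergodic properties of the boundary map is the framework of \cite{Jov24a}. The shrinking of univalent pullbacks goes back to Fatou. Our lemma on three domains is an elementary relative of Moore's triod theorem \cite{Moo28}, a consequence of which is applied to Baker domains, for another purpose, in \cite{Jov24c}. Return branches compatible with accesses also appear, in a different context, in \cite{GX26}.

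\vspace{0.2cm}
{\bf Structure of the paper.} Section \ref{sect-prelim} lists the classical results we need and proves the lemma on accessible points. Section \ref{sect-ergodic} checks that the boundary map is ergodic and recurrent in all the cases above. Section \ref{sect-density} contains the proof of Theorems A and B.

\vspace{0.2cm}
{\bf Notation.} We write $D(a,r)$ for a Euclidean disk, $\D$ for the unit disk, and $\lambda$ for normalized Lebesgue measure on $\partial\D$. Boundaries are taken in $\Chat$. A curve $\gamma\colon[0,1)\to\Chat$ \emph{lands} at $x$ if $\gamma(t)\to x$ as $t\to1$. For a domain $V$, we denote by $A(V)$ the set of points of $\partial V$ which are \emph{accessible} from $V$, that is, at which some curve in $V$ lands.

\section{Preliminaries}\label{sect-prelim}

\subsection{Iteration in class $\K$}\label{sub-K}

A map $f$ belongs to $\K$ if it is meromorphic outside a compact countable set $E(f)\subset\Chat$ and extends meromorphically to no point of $E(f)$. Constant and M\"obius maps are excluded. The set $f^{-n}(\Delta)$ consists of the points whose first $n$ iterates are defined, the last one lying in $\Delta$.

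\begin{thm}{\bf (Fatou and Julia sets, {\normalfont\cite[Thm.~A]{BDH01}, \cite{Bol96}})}\label{thm-K}
If $f\in\K$, then $f^p\in\K$ and $\mathcal F(f^p)=\mathcal F(f)$ for all $p\geq1$. The Fatou set is completely invariant, and repelling periodic points are dense in $\mathcal J(f)$.
\end{thm}

In particular, if $U$ is an invariant Fatou component, then $f$ maps $\partial U\smallsetminus E(f)$ into $\partial U$.

\subsection{Univalent maps}

For a map $h$ defined on $\D$, we write $h^*(\xi)=\lim_{t\to1^-}h(t\xi)$ whenever this limit exists. It exists for $\lambda$-almost every $\xi\in\partial\D$ if $h$ is bounded and holomorphic, or if $h$ is univalent.

\begin{thm}{\bf (Koebe, {\normalfont\cite[Sect.~1.3]{Pom92}})}\label{thm-koebe}
If $F\colon D(a,R)\to\C$ is univalent, then its image contains $D(F(a),R|F'(a)|/4)$, and $|F'(z)|\leq81|F'(w)|$ for all $z,w\in\overline{D(a,R/2)}$.
\end{thm}

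\begin{thm}{\bf (Lindel\"of, {\normalfont\cite[Sect.~2.5]{Pom92}})}\label{thm-lindelof}
Let $\varphi\colon\D\to\Chat$ be univalent. If a curve $\gamma$ in $\D$ lands at $\zeta\in\partial\D$ and $\varphi\circ\gamma$ lands at $x$, then $\varphi^*(\zeta)=x$.
\end{thm}

\subsection{Accessible points and harmonic measure}

\begin{lemma}{\bf (Accessible points)}\label{lemma-access}
\begin{enumerate}[label={\em(\alph*)}]
\item For every domain $V\subset\Chat$, the set $A(V)$ is measurable for the completion of any finite Borel measure.
\item If $V_1,V_2,V_3$ are pairwise disjoint domains, then $A(V_1)\cap A(V_2)\cap A(V_3)$ has at most two points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The paths $\gamma$ with $\gamma(1)\in\partial V$ and $\gamma([0,1-1/k])\subset V$ for all $k\geq1$ form a Borel subset of the Polish space $C([0,1],\Chat)$. Its image under the continuous map $\gamma\mapsto\gamma(1)$ is $A(V)$. So $A(V)$ is analytic, and analytic sets are universally measurable \cite[Thm.~21.10]{Kec95}.

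(b) Suppose the intersection contains three points $x_1,x_2,x_3$. For each $i$, join $x_1$ to $x_2$ by a simple arc through $V_i$. Then follow a simple arc through $V_i$ from $x_3$ until it first meets the previous one, at a point $v_i\in V_i$. This gives nine arcs with disjoint interiors, joining each $v_i$ to each $x_j$. That is impossible, because the graph $K_{3,3}$ is not planar.
\end{proof}

Let $U$ be a simply connected Fatou component and $\varphi\colon\D\to U$ a Riemann map. The \emph{harmonic measure} of a Borel set $X$ is $\omega_U(X)=\lambda((\varphi^*)^{-1}(X))$. Its null sets do not depend on the choice of $\varphi$. We use three standard properties (see \cite{Pom92,GM05}).
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Almost every point of $\partial U$ is accessible from $U$.
\item\label{H2} Countable sets have measure zero.
\item\label{H3} Every open set meeting $\partial U$ has positive measure.
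\end{enumerate}

\subsection{Inner functions}

Let $T$ be a Borel map, defined almost everywhere on a space with a Borel probability measure. It is \emph{recurrent} if, for every Borel set $X$, almost every point of $X$ returns to $X$ infinitely often. It is \emph{ergodic} if every Borel set $X$ that agrees with $T^{-1}(X)$ up to a null set has measure $0$ or $1$.

A holomorphic map $g\colon\D\to\D$ is \emph{inner} if $|g^*|=1$ almost everywhere. It is \emph{doubly parabolic} if it has no fixed point in $\D$ and its model in Cowen's classification \cite{Cow81} is the translation $z\mapsto z+1$ of $\C$. We use this notion only through the next theorem.

\begin{thm}{\bf (Aaronson, Doering--Ma\~n\'e)}\label{thm-inner}
Let $g$ be an inner function, no iterate of which is the identity. Then preimages under $g^*$ of $\lambda$-null sets are null, and the following hold.
\begin{enumerate}[label={\em(\alph*)}]
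\item If $\sum_n(1-|g^n(0)|)=\infty$, then $g^*$ is recurrent.
\item If $g^*$ is recurrent, or if $g$ is doubly parabolic, then $g^*$ is ergodic.
\end{enumerate}
\end{thm}

See \cite[Sect.~6.1]{Aar97} and \cite[Sects.~3 and 4]{DM91}; the doubly parabolic case combines \cite[Thm.~G]{DM91} with \cite[Thm.~1.4]{Bon97}.

\section{Ergodicity and recurrence of the boundary map}\label{sect-ergodic}

Let $U$ be a simply connected invariant Fatou component of $f\in\K$, with Riemann map $\varphi$. The \emph{associated inner function} is $g=\varphi^{-1}\circ f\circ\varphi$, and a Baker domain is called \emph{doubly parabolic} when $g$ is. The following proposition is known (\cite{DM91} for rational maps, \cite[Sect.~5]{Jov24a} in class $\K$). We include its proof to keep the paper independent of \cite{Jov24a}.

\begin{prop}{\bf (Ergodic and recurrent boundary maps)}\label{prop-ergodic}
The map $g$ is inner, and $f|_{\partial U}$ is ergodic and recurrent with respect to $\omega_U$ in each of the following cases.
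\begin{enumerate}[label={\em(\alph*)}]
\item $g^*$ is recurrent.
\item $U$ is an attracting or parabolic basin.
\item $U$ is a doubly parabolic Baker domain and $f|_{\partial U}$ is recurrent.
\end{enumerate}
\end{prop}

\begin{proof}
For almost every $\xi$, both $g^*(\xi)$ and $x=\varphi^*(\xi)$ exist, and $x\notin E(f)$ by \ref{H2}. Then
\[\varphi(g(t\xi))=f(\varphi(t\xi))\longrightarrow f(x)\in\partial U\qquad\text{as }t\to1^-.\]
Hence $|g^*(\xi)|=1$, so $g$ is inner, and Theorem \ref{thm-lindelof} gives $\varphi^*(g^*(\xi))=f(\varphi^*(\xi))$. No iterate of $g$ is the identity, since $f$ is not M\"obius, so Theorem \ref{thm-inner} applies. As preimages of null sets are null, $\varphi^*\circ(g^*)^n=f^n\circ\varphi^*$ almost everywhere, for all $n$. Pulling sets back by $\varphi^*$, we see that ergodicity and recurrence each pass from $g^*$ to $f|_{\partial U}$. Cases (a) and (c) now follow from Theorem \ref{thm-inner}(b).

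To reduce (b) to (a), we check that $\sum_n(1-|g^n(0)|)=\infty$. For an attracting basin this is clear, since $g^n(0)$ converges in $\D$. For a parabolic basin, the inverse of a Fatou coordinate \cite[Sect.~10]{Mil06} gives a holomorphic map $\psi\colon\{\operatorname{Re}w>0\}\to U$ with $f(\psi(w))=\psi(w+1)$. Choose $\varphi$ so that $\varphi(0)=\psi(1)$. By the Schwarz lemma, $|\varphi^{-1}(\psi(w))|\leq|w-1|/|w+1|$. Taking $w=n+1$ gives $1-|g^n(0)|\geq2/(n+2)$.
\end{proof}

\section{Density of periodic points. Proof of Theorems A and B}\label{sect-density}

Both theorems are cases of the following one.

\begin{thm}{\bf (General version)}\label{thm-main}
Let $U$ be a simply connected invariant Fatou component of $f\in\K$. Suppose that
\begin{enumerate}[label={\em(\alph*)}]
\item $f|_{\partial U}$ is ergodic and recurrent with respect to $\omega_U$;
\item some admissible disk $D_0$ meets $\partial U$.
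\end{enumerate}
Then repelling periodic points accessible from $U$ are dense in $\partial U$.
\end{thm}

\begin{proof}[Proof of Theorems A and B]
Theorem B follows at once from Theorem \ref{thm-main} and Proposition \ref{prop-ergodic}(a).

For Theorem A, let $p$ be the period of $U$. We apply Theorem \ref{thm-main} to $f^p\in\K$. Condition (a) is Proposition \ref{prop-ergodic}(b,c). For condition (b), let $D_0$ be the disk in (ii). If $f^n$ maps a domain $W$ conformally onto $D_0$, then $W$ is simply connected and contains no singular value. Hence $f$ maps each component of $f^{-1}(W)$ conformally onto $W$. By induction on $n$, the disk $D_0$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

After a M\"obius conjugation we may assume that $\infty\in E(f)$ or, if $f$ is rational, that $f(\infty)=\infty$. Then preimages of subsets of $\C$ lie in $\C$. Fix an open set $B$ meeting $\partial U$. In four steps we find a repelling periodic point in $B\cap A(U)$.

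\begin{enumerate}
\item \emph{An admissible disk inside $B$.}

The set of points of $\partial U$ whose orbit visits $D_0$ infinitely often is completely invariant under $f|_{\partial U}$. It has positive measure by \ref{H3} and recurrence, so it has full measure by ergodicity. By \ref{H2} and \ref{H3}, there are a finite point $a\in B\cap\partial U$ and $k\geq0$ with $f^k(a)\in D_0$. The component $D_k$ of $f^{-k}(D_0)$ containing $a$ meets $U$, so $f^k\colon D_k\to D_0$ is a conformal bijection. Choose $r>0$ such that
\[\Delta\coloneqq D(a,2r)\subset B\cap D_k,\qquad\text{and put}\qquad D\coloneqq D(a,r).\]

The disk $\Delta$ is admissible. Indeed, a component $W$ of $f^{-n}(\Delta)$ meeting $U$ lies in a component $W'$ of $f^{-(n+k)}(D_0)$, and $f^n(W')\subset D_k$ by connectedness. Both $f^{n+k}\colon W'\to D_0$ and $f^k\colon D_k\to D_0$ are conformal bijections. Hence so is $f^n\colon W'\to D_k$, and it restricts to a conformal bijection from $W$ to $\Delta$.

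\item \emph{An orbit returning through a single component of $U\cap D$.}

If a curve in $U$ lands at a point $y\in\partial U\cap D$, then a final piece of it lies in some component $V$ of $U\cap D$, and $y\in A(V)$. We say that the curve \emph{ends in} $V$.

\begin{claim*}
There are a component $V$ of $U\cap D$, a curve $\gamma$ in $U$ landing at a point $x\in\partial U\cap D$ and ending in $V$, and an infinite set $N$ of positive integers such that, for all $n\in N$, we have $f^n(x)\in D$ and $f^n\circ\gamma$ ends in $V$.
\end{claim*}

\begin{proof}
For $y\in\partial U\cap D$, let $S(y)$ be the set of components of $U\cap D$ from which $y$ is accessible. There are only countably many components, and so only countably many triples of them. By Lemma \ref{lemma-access}(b), $S(y)$ has at most two elements for all but countably many $y$. By \ref{H1} and \ref{H2}, it has one or two elements for almost every $y$.

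There are countably many such sets of components, and $\omega_U(D)>0$ by \ref{H3}. Hence, for some set $S$ of one or two components,
\[X\coloneqq\{y\in\partial U\cap D\colon S(y)=S\}\]
has positive measure; it is measurable by Lemma \ref{lemma-access}(a). Applying recurrence to a Borel subset of $X$ of positive measure, we find $y\in X$ with $f^n(y)\in X$ for infinitely many $n$.

Let $\eta$ be a curve in $U$ landing at $y$. For each of these $n$, the curve $f^n\circ\eta$ lies in $U$ and lands at $f^n(y)\in X$, so it ends in a member of $S$. As $S$ is finite, some $V\in S$ occurs for infinitely many $n$. Let $m$ be the first of them, and take $x=f^m(y)$ and $\gamma=f^m\circ\eta$.
\end{proof}

\item \emph{Contraction of the inverse branches.}

For $n\in N$, the component of $f^{-n}(\Delta)$ containing $x$ meets $U$. Since $\Delta$ is admissible, there is a univalent branch $F_n\colon\Delta\to\C$ of $f^{-n}$ with $F_n(f^n(x))=x$.

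\begin{claim*}
The numbers $M_n\coloneqq\max_{\overline D}|F_n'|$ tend to $0$ as $n\to\infty$ in $N$.
\end{claim*}

\begin{proof}
Theorem \ref{thm-koebe}, applied on $\Delta$ and on $D(f^n(x),r)\subset\Delta$, gives $|F_n'(f^n(x))|\geq M_n/81$ and
\[F_n(\Delta)\supset D(x,\,rM_n/324).\]
If the claim fails, there is therefore a disk $B'$ centred at $x$ such that $f^n$ is defined on $B'$ and $f^n(B')\subset\Delta$, for infinitely many $n$. Since $x\in\mathcal J(f)$, the disk $B'$ contains a repelling periodic point $z_0$ (Theorem \ref{thm-K}). Then $|(f^n)'(z_0)|\to\infty$, contradicting Cauchy's estimate.
\end{proof}

\item \emph{The periodic point and its access.}

Choose $n\in N$ with $2rM_n<\operatorname{dist}(x,\partial D)$, and write $F=F_n$. Then $M_n<1/2$. Moreover $F(\overline D)\subset D$, because
\[|F(z)-x|=|F(z)-F(f^n(x))|\leq2rM_n\qquad\text{for }z\in\overline D.\]
So $F$ is a contraction of $\overline D$, and $F^j$ converges uniformly on $\overline D$ to a fixed point $q\in D$. We have $f^n(q)=q$ and $|(f^n)'(q)|>2$, so $q$ is a repelling periodic point.

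Next, $F(V)\subset V$. Indeed, $F(V)$ is connected, lies in $D$, and lies in $\mathcal F(f)$ by complete invariance. Since $f^n\circ\gamma$ ends in $V$ and $F\circ f^n$ is the identity near $x$, the set $F(V)$ contains a final piece of $\gamma$, and so it meets $V$. It therefore lies in the Fatou component $U$, and then in the component $V$ of $U\cap D$.

Finally, take $z\in V$ and a path $\sigma$ in $V$ from $z$ to $F(z)$. The paths $\sigma,F(\sigma),F^2(\sigma),\dots$ join up to form a curve in $V\subset U$ that lands at $q$. As $q\in\mathcal J(f)$, it lies on $\partial U$. Thus $q\in B\cap A(U)$.
\end{enumerate}
Since $B$ was arbitrary, Theorem \ref{thm-main} is proved.\qed

\begin{remark*}{\bf (Multiply connected components)}
The four steps use simple connectivity only through \ref{H1}--\ref{H3}. Ferreira and Jov\'e show in the preprint \cite{FJ25} that every Fatou component of a map in $\K$ carries a harmonic measure with these properties (their Theorem A and its corollary). They also show that the boundary map of a multiply connected attracting or parabolic basin is ergodic and recurrent (their Theorem C). Combined with those results, the proof above gives Theorem A for attracting and parabolic basins of any connectivity. The doubly connected case was raised in the introduction of \cite{Jov24a}.
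\end{remark*}

\begin{thebibliography}{Jov24a}

\bibitem[Aar97]{Aar97} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem[BDH01]{BDH01} I. N. Baker, P. Dom\'inguez and M. E. Herring, Dynamics of functions meromorphic outside a small set, \emph{Ergodic Theory Dynam. Systems} 21 (2001), 647--672.

\bibitem[Ber93]{Ber93} W. Bergweiler, Iteration of meromorphic functions, \emph{Bull. Amer. Math. Soc.} 29 (1993), 151--188.

\bibitem[Bol96]{Bol96} A. Bolsch, Repulsive periodic points of meromorphic functions, \emph{Complex Variables Theory Appl.} 31 (1996), 75--79.

\bibitem[Bon97]{Bon97} P. Bonfert, On iteration in planar domains, \emph{Michigan Math. J.} 44 (1997), 47--68.

\bibitem[Cow81]{Cow81} C. C. Cowen, Iteration and the solution of functional equations for functions analytic in the unit disk, \emph{Trans. Amer. Math. Soc.} 265 (1981), 69--95.

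\bibitem[DM91]{DM91} C. Doering and R. Ma\~n\'e, The dynamics of inner functions, \emph{Ensaios Matem\'aticos} 3 (1991), 1--79.

\bibitem[FJ25]{FJ25} G. R. Ferreira and A. Jov\'e, Boundaries of multiply connected Fatou components. A unified approach, arXiv:2510.09241.

\bibitem[GM05]{GM05} J. B. Garnett and D. E. Marshall, \emph{Harmonic measure}, Cambridge Univ. Press, 2005.

\bibitem[GX26]{GX26} Y. Gao and L. Xu, Dimension dichotomy of connected Julia sets, arXiv:2612.05621.

\bibitem[JF23]{JF23} A. Jov\'e and N. Fagella, Boundary dynamics in unbounded Fatou components, arXiv:2307.11384.

\bibitem[Jov24a]{Jov24a} A. Jov\'e, Periodic boundary points for simply connected Fatou components of transcendental maps, arXiv:2404.11094.

\bibitem[Jov24b]{Jov24b} A. Jov\'e, Pesin theory for transcendental maps and applications, arXiv:2410.19703.

\bibitem[Jov24c]{Jov24c} A. Jov\'e, Boundaries of hyperbolic and simply parabolic Baker domains, arXiv:2410.19726.

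\bibitem[Kat80]{Kat80} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Moo28]{Moo28} R. L. Moore, Concerning triods in the plane and the junction points of plane continua, \emph{Proc. Nat. Acad. Sci. USA} 14 (1928), 85--88.

\bibitem[Pom92]{Pom92} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren Math. Wiss. 299, Springer, 1992.

\bibitem[PZ94]{PZ94} F. Przytycki and A. Zdunik, Density of periodic sources in the boundary of a basin of attraction for iteration of holomorphic maps: geometric coding trees technique, \emph{Fund. Math.} 145 (1994), 65--77.

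\end{thebibliography}

\end{document}
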